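\documentclass[11pt,a4paper]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\inner}[2]{\langle #1|#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Open problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

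\title{Every Large Group Table Has a Quantum Orthogonal Mate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Euler observed that the cyclic Latin square of even order has no orthogonal mate, and Hall and Paige extended this to the multiplication table of every group with a nontrivial cyclic Sylow $2$-subgroup. We show that this obstruction disappears when the mate is allowed to be a quantum Latin square. Our main result is that the multiplication table of every sufficiently large finite group is orthogonal to some quantum Latin square. In particular, for every large even $n$ there is a Latin square of order $n$ that has no transversal but has a quantum orthogonal mate, with no entanglement between the two squares. In the other direction, we prove that a non-classical set of mutually orthogonal quantum Latin squares of order $n$ has at most $n-(1-o(1))n^{2/3}$ members. The best previous bound was $n-3$. This answers a question of Ball and Simoens and shows that there are no seven mutually orthogonal quantum Latin squares of order ten. We also use a group invariant quantum Latin square to construct a non-classical set of eight mutually orthogonal squares of order sixteen.
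\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Two Latin squares of order $n$ are orthogonal if superimposing them produces each of the $n^2$ ordered pairs of symbols. Deciding which Latin squares have an orthogonal mate is among the oldest problems in design theory, and group tables have been its test case since Euler showed that the table of $\Z_n$ has no mate when $n$ is even. Hall and Paige~\cite{HP} found the same parity obstruction in every group with a nontrivial cyclic Sylow $2$-subgroup. Their conjecture that all other group tables do have mates is now a theorem~\cite{Wilcox,Evans,Bray}. This paper concerns the same problem for the \emph{quantum Latin squares} of Musto and Vicary~\cite{MV}, which are arrays of vectors with an orthonormal basis in every row and column. These are used to construct unitary error bases~\cite{MV}, they are the rank one quantum strategies for the graph isomorphism game~\cite{AR,qiso}, and they have a natural notion of orthogonality~\cite{GRDZ,MV2}.

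The basic question about quantum Latin squares is whether they can accomplish something that classical ones cannot. In~\cite{AR}, \'Arnad\'ottir and Roberson study this question for correlations. They classify the \emph{group invariant} quantum Latin squares and find some that win nonlocal games having no perfect classical strategy. For orthogonality the evidence so far has been negative. Euler's problem of the thirty-six officers has a quantum solution if the two squares may be entangled with each other~\cite{Rather}, but Ball and Simoens proved that it has none otherwise~\cite{BS36}. Non-classical orthogonal pairs exist in every order $n\ge 7$ (see~\cite{BS,HL}), but to our knowledge no Latin square was known to have a quantum mate without also having a classical one. As we will see, the classification in~\cite{AR} implies that group invariant quantum Latin squares never supply such a mate for an abelian group.

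Our main result is that, once group invariance is dropped, the obstruction of Euler, Hall, and Paige vanishes: \emph{the multiplication table of every sufficiently large finite group has a quantum orthogonal mate} (see Theorem~\ref{thm:main}). For a group with a nontrivial cyclic Sylow $2$-subgroup, the table does not even have a single transversal. Some lower bound on the order is necessary, since by~\cite{BS36} the tables of $\Z_2$, $\Z_4$, $\Z_6$, and $S_3$ have no quantum mates.

The mates we construct are classical outside a bounded number of rows. The exceptional rows carry a fixed configuration of maximally entangled two-qubit states, and each of them resembles one step of a quantum walk on the group. They absorb the parity defect of all $n$ symbols of the mate at once, after which a theorem of M\"uyesser and Pokrovskiy~\cite{MP} fills in the other rows. The configuration is obtained from a Kochen--Specker theorem modulo two, of the kind proved by Vor\'a\v{c}ek and Navara~\cite{VN}. The idea that Kochen--Specker configurations can defeat a parity obstruction also appears in the work of Cui, Man\v{c}inska, Nezhadi, and Roberson on quantum perfect matchings~\cite{CMNR}. There the dimension and the ranks may be chosen freely, whereas we must place a single vector of $\C^n$ in every cell.

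We also show that there is no such advantage for nearly complete sets of squares. A set of mutually orthogonal quantum Latin squares of order $n$ has at most $n-1$ members~\cite{MV2}. Ball and Simoens~\cite{BS} proved that a set with $n-2$ members is classical, and they asked whether the same holds for $n-3$ when $n\neq 4$. We prove that it does, and that a non-classical set in fact has at most $n-(1-o(1))n^{2/3}$ members (see Theorem~\ref{thm:large}). The proof is a short spectral argument, and the inequality behind it is asymptotically sharp.

The paper is organized as follows. Section~\ref{sec:mates} contains the definitions and the classical results we rely on. In Section~\ref{sec:invariant} we determine what group invariant quantum Latin squares contribute in the abelian case, and we use one of them to build a large non-classical set of order sixteen. Section~\ref{sec:tetrads} constructs the finite configuration mentioned above, and in Section~\ref{sec:constructing} we embed it in a group table to prove the main result. Section~\ref{sec:large} gives the upper bound for non-classical sets. We close with some open problems.

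\section{Orthogonal Mates}\label{sec:mates}

Here we fix terminology and recall what is known about mates of group tables.

\begin{definition}
A \emph{quantum Latin square} of order $n$ is an $n\times n$ array $\Psi=(\ket{\psi_{r,c}})$ of vectors in $\C^n$ in which every row and every column is an orthonormal basis. It is \emph{classical} if any two of its entries are orthogonal or parallel. Two quantum Latin squares $\Psi$ and $\Phi=(\ket{\varphi_{r,c}})$ are \emph{orthogonal} if the $n^2$ vectors $\ket{\psi_{r,c}}\otimes\ket{\varphi_{r,c}}$ are an orthonormal basis of $\C^n\otimes\C^n$.
\end{definition}

We abbreviate ``mutually orthogonal quantum Latin squares'' to MOQLS, and we call a set of MOQLS classical if all of its members are. A Latin square $L$ is identified with the quantum Latin square $(\ket{L_{r,c}})$. Up to phases and a change of basis, every classical quantum Latin square has this form, and for these squares orthogonality has its usual meaning.

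\begin{definition}
A \emph{quantum mate} of a Latin square $L$ is a quantum Latin square orthogonal to $L$. Equivalently, it assigns a vector of $\C^n$ to each cell so that every row, every column, and every set of $n$ cells sharing a symbol of $L$ receives an orthonormal basis.
\end{definition}

We will repeatedly use the fact that $n$ unit vectors in $\C^n$ form an orthonormal basis if and only if their projections sum to the identity.

The \emph{table} of a finite group $G$ has the symbol $rc$ in row $r$ and column $c$. It has a classical mate if and only if it has a transversal, i.e., if and only if there is a bijection $\phi\colon G\to G$ for which $r\mapsto r\phi(r)$ is also a bijection. Such a $\phi$ is called a \emph{complete mapping}.

\begin{theorem}[\cite{HP,Wilcox,Evans,Bray}]\label{thm:HP}
A finite group has a complete mapping if and only if its Sylow $2$-subgroups are trivial or non-cyclic.
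\end{theorem}

We write $[g]$ for the image of $g$ in the abelianization of $G$, which we treat additively, and we put $[S]=\sum_{g\in S}[g]$ for $S\subseteq G$.

\begin{remark}\label{rem:sum}
Suppose that $G$ has a nontrivial cyclic Sylow $2$-subgroup and let $z$ be an involution. By Sylow's theorem all involutions of $G$ are conjugate to $z$. Pairing each element with its inverse shows that the number of involutions is odd and that $[G]$ is the sum of their images. Therefore $[G]=[z]$.
\end{remark}

We will need a version of Theorem~\ref{thm:HP} for tables from which a few rows, columns, and symbols have been removed. The following is contained in the case $p=1$ of~\cite[Theorem~1.1]{MP}.

\begin{theorem}[\cite{MP}]\label{thm:MP}
For every $k$ there is an $n_0$ with the following property. Let $G$ be a group of order $n\ge n_0$, and let $A,B,C\subseteq G$ satisfy $|A|=|B|=|C|\ge n-k$ and $[A]+[B]=[C]$. Then there is a bijection $\phi\colon A\to B$ such that $a\mapsto a\phi(a)$ is a bijection from $A$ to $C$.
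\end{theorem}

\section{Group Invariant Mates}\label{sec:invariant}

Following~\cite{AR}, a quantum Latin square with rows indexed by a group $G$ and columns by a group $G'$ is \emph{$(G,G')$-invariant} if $\inner{\psi_{a,b}}{\psi_{c,d}}$ is a function of $a^{-1}c$ and $b^{-1}d$. These are the first candidates for quantum mates of group tables, so we begin with them.

Let $A$ be an abelian group of order $n^2$ and let $S$ be a set of $n$ characters of $A$. For $x\in A$ define
\begin{equation}\label{eq:char}
\ket{\psi_x}=\frac{1}{\sqrt n}\big(\chi(x)\big)_{\chi\in S}\in\C^S.
\end{equation}
By~\cite[Theorem~9.1 and Remark~9.2]{AR}, if $G$ and $G'$ are abelian then every $(G,G')$-invariant quantum Latin square has this form with $A=G\times G'$, up to isometry. The next lemma is a coordinate-free form of the construction used in~\cite{BS,HL}.

\begin{lemma}\label{lem:char}
Let $A$, $S$, and $\ket{\psi_x}$ be as above.
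\begin{enumerate}
\item If $H\le A$ has order $n$, then the vectors on each coset of $H$ form an orthonormal basis if and only if the elements of $S$ have distinct restrictions to $H$.
\item If $S$ contains the trivial character and any two of the $\ket{\psi_x}$ are orthogonal or parallel, then $S$ is a subgroup of $\widehat A$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\inner{\psi_x}{\psi_y}=f(x^{-1}y)$, where $f=\frac1n\sum_{\chi\in S}\chi$. The cosets of $H$ give orthonormal bases exactly when $nf$ restricts to the regular character of $H$, which proves (1). For (2), Parseval's identity gives $\sum_x|f(x)|^2=n$, so $|f(x)|=1$ for exactly $n$ elements $x$. Since $S$ contains the trivial character, these elements form the annihilator of $S$. Hence $S$ generates a subgroup of order $n$, which must be $S$ itself.
\end{proof}

\begin{cor}\label{cor:invariant}
If the table of an abelian group $G$ has a $(G,G)$-invariant quantum mate, then it has a classical mate.
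\end{cor}
\begin{proof}
Write the mate as in Equation~\eqref{eq:char} with $S=\{(\chi_i,\chi_i'):1\le i\le n\}$. Its rows, its columns, and the symbol classes of the table are the cosets of $\{1\}\times G$, of $G\times\{1\}$, and of $\{(g,g^{-1}):g\in G\}$. By Lemma~\ref{lem:char}, each of $\chi_i'$, $\chi_i$, and $\chi_i\overline{\chi_i'}$ runs through $\widehat G$. Thus $\chi_i\mapsto\overline{\chi_i'}$ is a complete mapping of $\widehat G\cong G$.
\end{proof}

So our main result requires a different construction. Group invariant squares are nevertheless useful for producing large non-classical sets. For order sixteen, the construction in~\cite{BS} gives four squares, and we can double this.

\begin{theorem}\label{thm:16}
There is a non-classical set of eight MOQLS of order $16$.
\end{theorem}
\begin{proof}
Equip $V=\F_2^8$ with a hyperbolic quadratic form. Its nonzero singular vectors can be partitioned by nine totally singular subspaces $U_0,\dots,U_8$ of dimension four~\cite{Dye}. Choose a nonzero $u\in U_0$ and a singular vector $u'\notin u^\perp$, and let $Y=\langle u,u'\rangle^\perp$. Define
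\[U_9=(U_0\cap Y)\oplus\langle u+u'\rangle .\]
This has dimension four, and its vectors outside $U_0$ are nonsingular. Hence $U_1,\dots,U_9$ are pairwise complementary.

The space $Y$ is hyperbolic of dimension six, so we may identify it with the even weight vectors of $\F_2^7$, where the form is half of the weight modulo two. Let $O\subseteq Y$ consist of zero and the seven vectors of weight six, and let $S=O+\langle u\rangle$. Then $|S|=16$ and $S$ is not a subgroup. Every difference of distinct elements of $S$ is either $u$ or a nonsingular vector of $u^\perp$. No such vector lies in any of $U_1,\dots,U_8$, and none lies in $U_9$ because $U_9\cap u^\perp=U_0\cap Y$.

Now regard $V$ as the character group of $A=\widehat V$, and let $H_i\le A$ be the annihilator of $U_i$. The subgroups $H_1,\dots,H_9$ are pairwise complementary. Taking the cosets of $H_1$ and $H_2$ as rows and columns, the cosets of $H_3,\dots,H_9$ define seven mutually orthogonal Latin squares. The elements of $S$ are distinct modulo each $U_i$ with $i\ge1$. By Lemma~\ref{lem:char}, the vectors~\eqref{eq:char} therefore form a non-classical quantum mate of all seven.
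\end{proof}

\section{Tetrads}\label{sec:tetrads}

In this section we construct the finite configuration used in the main result. It does not depend on the group.

We identify $\SO(3)$ with the group of $2\times2$ unitaries modulo scalars. The traceless unitaries then correspond to the half-turns. By a \emph{line} we mean a one-dimensional subspace of $\R^3$, and we write $h_a$ for the half-turn about the line $a$.

\begin{definition}
A \emph{tetrad} is a subset of $\SO(3)$ of the form $\{x,xh_a,xh_b,xh_c\}$, where the lines $a,b,c$ are mutually perpendicular.
\end{definition}

Since $\{1,h_a,h_b,h_c\}$ is a Klein four-group, unitaries $W$ and $W'$ representing distinct elements of a tetrad satisfy $\Tr(W^\dagger W')=0$. Left and right translates of tetrads are again tetrads.

In terms of unit quaternions, the tetrads are the orthonormal bases of $\R^4$ up to signs. The following lemma is therefore a Kochen--Specker theorem modulo two. It can be deduced from the three-dimensional theorem of~\cite{VN}, but it also has a short direct proof.

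\begin{lemma}\label{lem:KS}
If $w\colon\SO(3)\to\F_2$ sums to zero on every tetrad, then $w$ is constant.
\end{lemma}
\begin{proof}
For lines $a$ and $b$, choose a rotation $x$ with $xb=a$ and put
\[\Delta(a,b)=w(x)+w(xh_b).\]
This does not depend on $x$. Indeed, the stabilizer of $b$ is generated by the half-turns $h_c$ with $c\perp b$, and the tetrad $\{x,xh_b,xh_c,xh_ch_b\}$ shows that $x$ and $xh_c$ give the same value.

If $(a_1,a_2,a_3)$ and $(b_1,b_2,b_3)$ are triples of mutually perpendicular lines, then some rotation $x$ takes each $b_i$ to $a_i$, and so
\begin{equation}\label{eq:triple}
\sum_{i=1}^3\Delta(a_i,b_i)=w(x)+\sum_{i=1}^3w(xh_{b_i})=0 .
\end{equation}
Adding the same equation with $b_1$ and $b_2$ exchanged, we obtain
\[\Delta(a_1,b_1)+\Delta(a_2,b_1)=\Delta(a_1,b_2)+\Delta(a_2,b_2)\]
whenever $a_1\perp a_2$ and $b_1\perp b_2$. Any two lines have a common perpendicular, so this identity extends first to arbitrary $b_1,b_2$ and then to arbitrary $a_1,a_2$. Therefore $\Delta(a,b)=f(a)+g(b)$ for some functions $f$ and $g$.

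Now let $b,c$ be any lines and put $b'=h_cb$, so that $h_bh_ch_{b'}=h_c$. Summing the increments of $w$ along the closed walk $x,\ xh_b,\ xh_bh_c,\ xh_c,\ x$ gives
\[\Delta(xb,b)+\Delta(xh_bc,c)+\Delta(xb,b')+\Delta(xc,c)=0,\]
which simplifies to
\begin{equation}\label{eq:fg}
f(xc)+f(xh_bc)=g(b)+g(h_cb).
\end{equation}
Every pair of lines has the form $(c,h_bc)$, and the right side does not involve $x$. So $f(a)+f(a')$ is unchanged when the pair $(a,a')$ is rotated. Given $a$ and $a'$, a rotation about a common perpendicular $d$ takes $(a,d)$ to $(a',d)$, and hence $f(a)=f(a')$. Thus $f$ is constant, and by Equation~\eqref{eq:fg} so is $g$. Equation~\eqref{eq:triple} now forces $\Delta=0$. As the half-turns generate $\SO(3)$, the function $w$ is constant.
\end{proof}

We need a relation over the integers rather than over $\F_2$. Identify each tetrad with the sum of its elements in the group ring $\Z[\SO(3)]$, and let $\T$ be the additive subgroup generated by the tetrads. This is a two-sided ideal. Let $\varepsilon\colon\Z[\SO(3)]\to\Z$ be the ring homomorphism that sums the coefficients.

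\begin{lemma}\label{lem:relation}
For every half-turn $\tau$ there is $y\in\Z[\SO(3)]$ with $\varepsilon(y)=1$ and $y(1-\tau)\in\T$.
\end{lemma}
\begin{proof}
Let $\lambda$ be a quarter-turn with $\lambda^2=\tau$. By Lemma~\ref{lem:KS}, every linear functional on $\F_2[\SO(3)]$ that vanishes on all tetrads also vanishes on $1+\lambda$. So $1+\lambda$ is a finite sum of tetrads modulo two. In other words, $1+\lambda\equiv2u\pmod{\T}$ for some $u\in\Z[\SO(3)]$.

Let $h$ be a half-turn whose axis is perpendicular to that of $\tau$. Then $h\lambda^{-1}$ is another such half-turn, so both $(1+\tau)(1+h)$ and $(1+\tau)(1+h\lambda^{-1})\lambda$ are tetrads. Subtracting them shows that $(1+\tau)(1-\lambda)\in\T$. Since $\lambda$ and $\tau$ commute, working modulo $\T$ we obtain
\[1-\tau=(1+\lambda)(1-\lambda)\equiv2u(1-\lambda)=u(1-\lambda)\big((1-\tau)+(1+\tau)\big)\equiv u(1-\lambda)(1-\tau).\]
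We may therefore take $y=1-u(1-\lambda)$.
\end{proof}

Next we turn this relation into a labelled graph. Let $Z=\operatorname{diag}(1,-1)$.

\begin{lemma}\label{lem:gadget}
There is a finite simple $4$-regular bipartite graph, with parts $\A$ and $\B$ of a common size $m\ge7$, whose edges $e$ can be given $2\times2$ unitaries $W_e$ and bits $t_e\in\{0,1\}$ so that
\begin{enumerate}
\item for each $\alpha\in\A$, the four matrices $W_e$ with $e\ni\alpha$ are orthogonal in the trace inner product;
\item for each $\beta\in\B$, the same holds for the four matrices $W_eZ^{t_e}$ with $e\ni\beta$;
\item $\sum_e t_e$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau$ be the half-turn represented by $Z$, take $y=\sum_xy_x\,x$ from Lemma~\ref{lem:relation}, and write
\[y(1-\tau)=\sum_{\alpha\in\A_0}T_\alpha-\sum_{\beta\in\B_0}T_\beta\]
for finite families of tetrads. Applying $\varepsilon$ shows that $|\A_0|=|\B_0|$. Give each vertex of $\A_0\sqcup\B_0$ four half-edges, labelled by the elements of its tetrad.

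Consider a coset $\{x,x\tau\}$, named so that $d=y_x-y_{x\tau}$ is nonnegative. The coefficients of $x$ and $x\tau$ in $y(1-\tau)$ are $d$ and $-d$. So $\A_0$ has $d$ more half-edges labelled $x$ than $\B_0$ does, and $d$ fewer labelled $x\tau$. Join $d$ half-edges labelled $x$ in $\A_0$ to $d$ half-edges labelled $x\tau$ in $\B_0$, and set $t_e=1$ on these edges. Join the remaining half-edges with labels in this coset in pairs with equal labels, one from each side, and set $t_e=0$. In both cases let $W_e$ represent the label at the end in $\A_0$. Doing this for all cosets gives a bipartite multigraph satisfying (1) and (2). It also satisfies (3), as $\sum_et_e\equiv\varepsilon(y)\pmod2$.

To remove parallel edges, choose $\nu_e\in\Z_7$ so that parallel edges receive distinct values. Let $\A=\A_0\times\Z_7$ and $\B=\B_0\times\Z_7$, and replace each edge $e=\alpha\beta$ by the seven edges from $(\alpha,i)$ to $(\beta,i+\nu_e)$, all labelled by $W_e$ and $t_e$. The resulting graph is simple, and (1)--(3) still hold since $7$ is odd.
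\end{proof}

\section{Constructing Quantum Mates}\label{sec:constructing}

We now embed the graph of Lemma~\ref{lem:gadget} in a group table. Fix this graph once and for all, so that $m$ is an absolute constant.

Let $G$ be a group of order $n>2$ with a nontrivial cyclic Sylow $2$-subgroup, and let $z\in G$ be an involution. Choose $b\notin\langle z\rangle$, and if $z$ is not central then choose $b$ so that $bz\ne zb$. Put
\[D=\begin{cases}\{1,z,b,zb\}&\text{if $z$ is central,}\\ \{1,z,b,zb,bz,zbz\}&\text{otherwise.}\end{cases}\]
In both cases the listed elements are distinct and $Dz=D$. The first lemma provides the set that will index pairs of coordinates of $\C^n$.

\begin{lemma}\label{lem:gamma}
There is a subset $\Gamma\subseteq G$ such that
\begin{equation}\label{eq:gamma}
G=\Gamma\sqcup z\Gamma=b\Gamma\sqcup zb\Gamma=bz\Gamma\sqcup zbz\Gamma .
\end{equation}
Moreover, there is a fixed-point-free permutation $\sigma$ of $\Gamma$ with $b\sigma(g)\in\langle z\rangle g$ for all $g\in\Gamma$.
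\end{lemma}
\begin{proof}
Left multiplication by $z$ and by $z'=b^{-1}zb$ gives two perfect matchings on $G$. Their union is bipartite, and a colour class $\Gamma$ satisfies $z\Gamma=z'\Gamma=G\setminus\Gamma$. Thus $zb\Gamma=bz\Gamma=G\setminus b\Gamma$ and $zbz\Gamma=b\Gamma$, which gives Equation~\eqref{eq:gamma}. In particular, both $\Gamma$ and $b\Gamma$ contain exactly one element of each right coset of $\langle z\rangle$. This determines $\sigma$, which has no fixed points because $b\notin\langle z\rangle$.
\end{proof}

If $n$ is large enough, we can choose elements $x_\alpha\in G$ for $\alpha\in\A$ and $y_\beta\in G$ for $\beta\in\B$ so that
\begin{itemize}
\item the sets $x_\alpha D$ are pairwise disjoint, and so are the sets $y_\beta D$;
\item the $2m^2$ elements $y_\beta z^tx_\alpha^{-1}$, where $t\in\{0,1\}$, are distinct.
\end{itemize}
To see this, choose first the $x_\alpha$ and then the $y_\beta$, one at a time. For a fixed $\beta$ the second condition follows from the first, and each choice only has to avoid a number of elements bounded in terms of $m$. For an edge $e=\alpha\beta$ define $r_e=y_\beta z^{t_e}x_\alpha^{-1}$, and let
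\[R=\{r_e: e\text{ an edge}\},\qquad X=\bigcup_{\alpha\in\A}x_\alpha\langle z\rangle,\qquad Y=\bigcup_{\beta\in\B}y_\beta\langle z\rangle .\]
Note that $|R|=4m$ and $X\cap Xb=Y\cap Yb=\varnothing$. The rows in $R$ will be the non-classical ones. The next lemma takes care of all other rows, and it is the only place where we use that $\sum_et_e$ is odd.

\begin{lemma}\label{lem:bulk}
If $n$ is sufficiently large, there are bijections $\phi_0,\phi_1\colon G\setminus R\to G\setminus(X\cup Xb)$ such that
\begin{enumerate}
\item for $i=0,1$, the map $r\mapsto r\phi_i(r)$ is a bijection from $G\setminus R$ to $G\setminus(Y\cup Yb)$;
\item $G=\phi_0(r)\Gamma\sqcup\phi_1(r)\Gamma$ for all $r\in G\setminus R$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $z$ is central, let $R'=\varnothing$. Otherwise, choose disjoint perfect matchings $M_0$ and $M_1$ in the bipartite complement of our graph, which is regular of degree $m-4\ge3$. For $\alpha\beta\in M_j$ put $r=y_\beta x_\alpha^{-1}$ and define
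\[\phi_i(r)=x_\alpha z^{i+j}bz,\qquad\text{so that}\qquad r\phi_i(r)=y_\beta z^{i+j}bz .\]
Let $R'$ be the set of these $2m$ rows, which is disjoint from $R$. Each $\phi_i$ maps $R'$ bijectively to $Xbz$, and $r\mapsto r\phi_i(r)$ maps $R'$ bijectively to $Ybz$. Condition (2) holds on $R'$ by Equation~\eqref{eq:gamma}.

In either case, the rows, columns, and symbols that remain to be matched are
\[A=G\setminus(R\cup R'),\qquad B=G\setminus\bigcup_\alpha x_\alpha D,\qquad C=G\setminus\bigcup_\beta y_\beta D,\]
each of which has size $n-m|D|\ge n-6m$. Let $\xi=\sum_\alpha[x_\alpha]$ and $\eta=\sum_\beta[y_\beta]$. Every vertex of the graph is involved in exactly $|D|$ rows of $R\cup R'$, and $\sum_et_e$ is odd, so
\[[R\cup R']=|D|(\eta-\xi)+[z].\]
Since $[G]=[z]$ by Remark~\ref{rem:sum}, we obtain
\[[A]=|D|(\xi-\eta)=[C]-[B].\]
Theorem~\ref{thm:MP} therefore gives a bijection $\phi\colon A\to B$ such that $r\mapsto r\phi(r)$ is a bijection onto $C$. For $r\in A$ let $\phi_0(r)=\phi(r)$ and $\phi_1(r)=\phi(r)z$. As $Bz=B$ and $Cz=C$, the maps $\phi_0,\phi_1$ are bijections satisfying (1). Condition (2) holds on $A$ because $G=\Gamma\sqcup z\Gamma$.
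\end{proof}

We are now ready for the main result.

\begin{theorem}\label{thm:main}
The table of every sufficiently large finite group has a quantum mate. Moreover, the mate can be chosen so that each entry has at most four nonzero coordinates, and all but a bounded number of its rows consist of standard basis vectors.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:HP} we may assume that $G$ has a nontrivial cyclic Sylow $2$-subgroup, and we use the notation above. We work in the $n$-dimensional space $\C^\Gamma\otimes\C^2$ and write $P_g=\proj g\otimes I_2$ for $g\in\Gamma$. For a $2\times2$ matrix $W$ define
\[v_g(W)=\frac1{\sqrt2}\Big(\ket g\otimes W\ket0+\ket{\sigma(g)}\otimes W\ket1\Big).\]
Since $\sigma(g)\ne g$, the inner product of $v_g(W)$ and $v_g(W')$ is $\frac12\Tr(W^\dagger W')$. Hence $v_g$ takes four trace-orthogonal unitaries to four unit vectors whose projections sum to $P_g+P_{\sigma(g)}$.

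For $g\in\Gamma$ and $i\in\{0,1\}$, set
\begin{align*}
\ket{\psi_{r,\;\phi_i(r)g}}&=\ket g\otimes\ket i&&\text{for }r\notin R,\\
\ket{\psi_{r_e,\;x_\alpha z^ig}}&=v_g(W_eZ^i)&&\text{for each edge }e=\alpha\beta .
\end{align*}
By Lemma~\ref{lem:bulk}(2) and Equation~\eqref{eq:gamma}, this places exactly one unit vector in each cell. We check that the projections sum to the identity on every row, column, and symbol.

\emph{Rows.} A row $r\notin R$ contains each standard basis vector once. In the row $r_e$, the projections onto $v_g(W_e)$ and $v_g(W_eZ)$ add up to
\[\proj g\otimes W_e\proj0W_e^\dagger+\proj{\sigma(g)}\otimes W_e\proj1W_e^\dagger .\]
Since $\sigma$ is a permutation and $W_e$ is unitary, summing over $g\in\Gamma$ gives the identity.

\emph{Columns.} Fix a column $c$. Among the rows outside $R$, the vector $\ket g\otimes\ket i$ occurs in this column once if $cg^{-1}$ is in the image of $\phi_i$, and otherwise not at all. These rows therefore contribute
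\begin{equation}\label{eq:classicalpart}
\sum_{g\in\Gamma:\ cg^{-1}\notin X\cup Xb}P_g .
\end{equation}
For each $\alpha\in\A$ there are unique $i\in\{0,1\}$ and $g\in\Gamma$ with $c=x_\alpha z^ig$. The four rows $r_e$ with $e\ni\alpha$ have the entries $v_g(W_eZ^i)$ in column $c$, and by Lemma~\ref{lem:gadget}(1) they contribute $P_g+P_{\sigma(g)}$. A given $g$ arises from exactly one $\alpha$ if $c\in Xg$, and from none otherwise. Furthermore, $Xg=Xb\sigma(g)$, because $Xz=X$ and $b\sigma(g)\in\langle z\rangle g$. The rows in $R$ thus contribute
\begin{equation}\label{eq:quantumpart}
\sum_{g\in\Gamma:\ c\in Xg}\big(P_g+P_{\sigma(g)}\big)=\sum_{g\in\Gamma:\ cg^{-1}\in X}P_g+\sum_{g\in\Gamma:\ cg^{-1}\in Xb}P_g .
\end{equation}
As $X$ and $Xb$ are disjoint, the sum of~\eqref{eq:classicalpart} and~\eqref{eq:quantumpart} is the identity.

\emph{Symbols.} Fix a symbol $s$. By Lemma~\ref{lem:bulk}(1), the rows outside $R$ contribute the sum of the $P_g$ with $sg^{-1}\notin Y\cup Yb$. For each $\beta\in\B$ there are unique $j\in\{0,1\}$ and $g\in\Gamma$ with $s=y_\beta z^jg$. For an edge $e=\alpha\beta$, the symbol $s$ occurs in row $r_e$ at the column $r_e^{-1}s=x_\alpha z^{t_e+j}g$, where the entry is $v_g(W_eZ^{t_e}Z^j)$. By Lemma~\ref{lem:gadget}(2), the four rows $r_e$ with $e\ni\beta$ contribute $P_g+P_{\sigma(g)}$. So the rows in $R$ contribute~\eqref{eq:quantumpart} with $s$ and $Y$ in place of $c$ and $X$, and the total is again the identity.
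\end{proof}

We record two consequences for nonlocal games. The \emph{Latin square graph} of a table has the cells as vertices, two being adjacent if they share a row, column, or symbol. A \emph{quantum $k$-colouring}~\cite{qchrom} of a graph assigns to each vertex $k$ projections summing to the identity, one for each colour, so that adjacent vertices have orthogonal projections in each colour. For the second statement we use the terminology of~\cite{AR}. A correlation $p(a,c|b,d)$ for the bijection game on $G$ is \emph{$G$-invariant} if it depends only on $a^{-1}c$ and $b^{-1}d$, and it is \emph{strongly nonlocal} if no classical correlation vanishes wherever $p$ does.

\begin{cor}\label{cor:games}
Let $G$ be a sufficiently large group of order $n$ with a nontrivial cyclic Sylow $2$-subgroup.
\begin{enumerate}
\item The Latin square graph of $G$ has a quantum $n$-colouring by rank one projections, but no independent set of size $n$ and no classical $n$-colouring.
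\item There is a $G$-invariant quantum correlation $p$ with $p(a,c|b,d)=0$ whenever $a^{-1}c=b^{-1}d\ne1$, and it is strongly nonlocal.
\end{enumerate}
\end{cor}
\begin{proof}
Let $(\ket{\psi_{r,c}})$ be a quantum mate of the table. For (1), give the cell $(r,c)$ the projection onto $\ket{\psi_{r,cg}}$ in colour $g\in G$. This is a quantum colouring because $(r,c)\mapsto(r,cg)$ is an automorphism of the graph. An independent set of size $n$, such as a colour class of an $n$-colouring, would be a transversal, contrary to Theorem~\ref{thm:HP}.

For (2), the quantum correlation $\frac1n|\inner{\psi_{a,b^{-1}}}{\psi_{c,d^{-1}}}|^2$ has the required zeros, since $a^{-1}c=b^{-1}d$ is equivalent to $ab^{-1}=cd^{-1}$. Averaging over left translations of the inputs and of the outputs keeps these zeros and gives a $G$-invariant quantum correlation $p$~\cite[Section~3]{AR}. A deterministic strategy that vanishes wherever $p$ does is a bijection $\pi$ of $G$ for which $b\mapsto\pi(b)b^{-1}$ is injective. Then $\pi(b)\mapsto b^{-1}$ would be a complete mapping, so no such strategy exists.
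\end{proof}

\section{Large Sets}\label{sec:large}

Here we show that a set of MOQLS must be classical once it is close enough to being complete. The proof is in the spirit of the Delsarte--Hoffman bound. It uses only a few properties of the other squares in the set, which we isolate in a lemma. We write $J$ for the all ones matrix.

\begin{lemma}\label{lem:spectral}
Let $\Omega$ be a set of size $n^2$, and let $\ket{\psi_x}\in\C^n$ for $x\in\Omega$ be unit vectors with $\sum_x\proj{\psi_x}=nI$. Let $B$ be a real positive semidefinite $\Omega\times\Omega$ matrix whose diagonal entries all equal $s$ and whose row sums all equal $sn$. Suppose that for $x\ne y$ we have $B_{x,y}\le1$, and that $B_{x,y}=0$ whenever $x\ne y$ and $\inner{\psi_x}{\psi_y}\ne0$. If some two of the vectors are neither orthogonal nor parallel, then $\delta=n-s$ is positive and
\begin{equation}\label{eq:bound}
(n-1)\delta^3\ge n^2(n-2\delta).
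\end{equation}
\end{lemma}
\begin{proof}
Let $K$ be the Gram matrix of the vectors, so that $K^2=nK$. Let $H$ have entries $|K_{x,y}|$, and let $N$ be the $01$-matrix with the same support as $K$. The hypotheses on $B$ give
\begin{equation}\label{eq:entrywise}
N\le J+sI-B\quad\text{entrywise.}
\end{equation}
In particular, each column of $H$ has at most $n^2+s-sn=n+\delta(n-1)$ nonzero entries.

Let $h_x$ be the $x$-column of $H$ and let $\ell_x$ be the sum of its entries. These entries lie in $[0,1]$, and $\|h_x\|^2=(K^2)_{x,x}=n$. Together with the Cauchy--Schwarz inequality this gives
\begin{equation}\label{eq:ell}
n^2\le\ell_x^2\le n\big(n+\delta(n-1)\big).
\end{equation}
By assumption some entry of $H$ lies strictly between $0$ and $1$. So $\ell_x>n$ for some $x$, and hence $\delta>0$.

We estimate $\sum_xh_x^TNh_x$ in two ways. The all ones vector is an eigenvector of $B$ with eigenvalue $sn$, so $B-\frac snJ$ is positive semidefinite. Since $h_x$ is nonnegative, Equation~\eqref{eq:entrywise} yields
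\[h_x^TNh_x\le\Big(1-\frac sn\Big)\ell_x^2+sn=\frac\delta n\big(\ell_x^2-n^2\big)+n^2 .\]
On the other hand, the triangle inequality gives $(H^2)_{y,w}\ge|(K^2)_{y,w}|=nH_{y,w}$, and so
\[\sum_xh_x^TNh_x=\sum_{y,w}N_{y,w}(H^2)_{y,w}\ge n\sum_{y,w}H_{y,w}=n\sum_x\ell_x .\]
Combining the two estimates, we find that
\[\sum_x(\ell_x-n)\Big(\frac\delta n(\ell_x+n)-n\Big)\ge0 .\]
The factors $\ell_x-n$ are nonnegative and not all zero. Therefore $\delta(\ell_x+n)\ge n^2$ for some $x$, i.e., $\delta\ell_x\ge n(n-\delta)$. The right side equals $ns\ge0$, so we may square and apply Equation~\eqref{eq:ell} to obtain
\[\delta^2\big(n+\delta(n-1)\big)\ge n(n-\delta)^2 .\]
This rearranges to Equation~\eqref{eq:bound}.
\end{proof}

\begin{theorem}\label{thm:large}
If there is a non-classical set of $t$ MOQLS of order $n$, then $\delta=n-1-t$ satisfies Equation~\eqref{eq:bound}. In particular,
\[t<n-n^{2/3}+\tfrac23n^{1/3}-1 .\]
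\end{theorem}
\begin{proof}
Let $\Omega$ be the set of cells, and let $(\ket{\psi_x})_{x\in\Omega}$ be a non-classical member of the set. To the other $t-1$ squares add the two arrays $(r,c)\mapsto\ket r$ and $(r,c)\mapsto\ket c$. For each of these $s=t+1$ arrays $(\ket{\varphi_x})$, form the matrix with entries $|\inner{\varphi_x}{\varphi_y}|^2$. It is the Gram matrix of the projections $\proj{\varphi_x}$, so it is positive semidefinite. Its diagonal entries are $1$, and its row sums are $n$ because these projections sum to $nI$. Let $B$ be the sum of these $s$ matrices.

By orthogonality, for any two distinct cells at most one of the $t+2$ arrays has non-orthogonal entries in those cells. Hence Lemma~\ref{lem:spectral} applies, and we obtain $\delta>0$ and Equation~\eqref{eq:bound}. These imply $\delta^3+2n\delta>n^2$. The left side is increasing in $\delta$, and at $\delta=n^{2/3}-\frac23n^{1/3}$ it equals $n^2-\frac8{27}n$. The last claim follows.
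\end{proof}

This answers the first of the two concluding problems of~\cite{BS}, and it settles the case of seven squares of order ten that is left open there.

\begin{cor}
For $n\ge5$, every set of $n-3$ MOQLS of order $n$ is classical. There is no set of seven MOQLS of order ten.
\end{cor}
\begin{proof}
For $\delta=2$, Equation~\eqref{eq:bound} reads $8(n-1)\ge n^2(n-4)$, which fails for $n\ge6$. The case $n=5$ is proved in~\cite{BS36}. Seven MOQLS of order ten would thus give seven mutually orthogonal Latin squares. These would extend to a projective plane of order ten by~\cite{Shrikhande}, and there is no such plane~\cite{LTS}.
\end{proof}

Let $M(n)$ be the largest size of a non-classical set of MOQLS of order $n$. Table~\ref{tab:bounds} compares the bounds from Theorems~\ref{thm:16} and~\ref{thm:large} with those of~\cite{BS}.

\begin{table}[h]
\centering
\begin{tabular}{l|ccccccccccc}
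$n$&7&8&9&10&11&12&13&14&15&16&17\\ \hline
lower bound in \cite{BS}&2&2&3&2&4&2&5&2&2&4&7\\
Theorem~\ref{thm:16}&&&&&&&&&&8&\\ \hline
Theorem~\ref{thm:large}&3&4&4&5&6&7&7&8&9&10&10\\
upper bound in \cite{BS}&4&5&6&7&8&9&10&11&12&13&14
\end{tabular}
\caption{Lower and upper bounds on $M(n)$.}
\label{tab:bounds}
\end{table}

Finally, we show that neither the exponent $2/3$ nor the leading constant can be improved in Lemma~\ref{lem:spectral}.

\begin{example}\label{ex:sharp}
Let $q$ be an odd prime power and let $n=q^3$. Let $\Omega$ be the set of symmetric $3\times3$ matrices over $\F_q$, and let $S\subseteq\Omega$ consist of the $n$ matrices of rank at most one. For a nontrivial additive character $\chi$ of $\F_q$, define
\[\ket{\psi_x}=\frac1{\sqrt n}\big(\chi(\Tr(xu))\big)_{u\in S}.\]
Orthogonality of characters gives $\sum_x\proj{\psi_x}=nI$. Writing the nonzero elements of $S$ as $cvv^T$ and summing first over $c\ne0$, we find that $\inner{\psi_x}{\psi_y}=(\nu-q-1)/q^2$, where $\nu$ is the number of projective points on the conic $v^T(y-x)v=0$. This inner product is $0$ when $y-x$ is invertible and $\pm1/q$ when it has rank two.

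Join $x$ and $y$ when $y-x$ is invertible. The resulting graph is the complement of a quadratic forms graph, and by~\cite{Egawa} it is strongly regular with degree $s(n-1)$ and least eigenvalue $-s$, where $s=q^3-q^2$. Adding $sI$ to its adjacency matrix gives a matrix $B$ satisfying the hypotheses of Lemma~\ref{lem:spectral}, with $\delta=q^2=n^{2/3}$.
\end{example}

\section{Discussion}

We have seen that quantum Latin squares are strictly more powerful than classical ones as orthogonal mates, and that they offer nothing new for sets of more than about $n-n^{2/3}$ squares. The threshold in Theorem~\ref{thm:main} is inherited from Theorem~\ref{thm:MP} and is enormous, so our proof says nothing about small groups.

\begin{prob}
Are $\Z_2$, $\Z_4$, $\Z_6$, and $S_3$ the only groups whose tables have no quantum mate?
\end{prob}

\noindent Our construction uses the group structure to repeat one configuration along a few rows, and this is not available in a general Latin square.

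\begin{prob}
Does every sufficiently large Latin square have a quantum mate?
\end{prob}

Ball and Simoens~\cite{BS} also ask whether for some $t$ and $n$ there are $t$ MOQLS of order $n$ but no $t$ mutually orthogonal Latin squares. Theorem~\ref{thm:main} gives such a separation when one of the squares is prescribed, but their question itself remains open. By Theorem~\ref{thm:large}, any example must have $t\le n-(1-o(1))n^{2/3}$.

We also do not know whether Theorem~\ref{thm:large} is sharp. For odd prime powers $n\ge5$, the construction in~\cite{BS} gives $M(n)\ge(n-3)/2$.

\begin{prob}
Is $\limsup_{n\to\infty}M(n)/n=1$?
\end{prob}

\noindent Example~\ref{ex:sharp} suggests one approach. It would suffice to find, for infinitely many odd $q$, a family of $(1-o(1))q^3$ pairwise complementary additive subgroups of the symmetric $3\times3$ matrices over $\F_q$, all of whose nonzero elements are invertible. Their cosets would define mutually orthogonal Latin squares, and the vectors of the example would form a group invariant quantum mate of all of them.

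\end{document}
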